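\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cox}{Cox}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\tbf}{\textbf}
\newcommand{\dbl}{\leftrightarrow}
\newcommand{\hp}{\widehat{\psi}}

\begin{document}

\title{Free and supersolvable $\psi$-digraphic arrangements of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

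\begin{abstract}
Tran and Tsujie attached a type $B$ arrangement $\B(G,\psi)$ to a vertex-weighted digraph $(G,\psi)$. They proved that the Shi descendants, a family of such arrangements joining the Shi and Ish arrangements, have flag-accurate cones. We determine all pairs $(G,\psi)$ whose cone is free, with their exponents, and all pairs whose cone is supersolvable. The weights are arbitrary finite sets of integers, and $G$ may have $2$-cycles. For connected digraphs without $2$-cycles we show that freeness is equivalent to flag-accuracy. The edgeless case solves the problem, left open by Tran and Tsujie, of characterizing the free and the supersolvable type $B$ $N$-Ish arrangements. For all free ones we give an explicit basis.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_1,\dots,x_\ell$ be the coordinates of $\R^\ell$. Write $[a,b]=\{n\in\Z\mid a\le n\le b\}$ and $[\ell]=[1,\ell]$. A \tbf{vertex-weighted digraph} $(G,\psi)$ is a loopless digraph $G=([\ell],E_G)$ with a finite, possibly empty, \tbf{weight} $\psi(i)\subseteq\Z$ at each vertex. To study their Ish arrangement of type $B$, Tran and Tsujie \cite{TT} introduced the \tbf{type $B$ $\psi$-digraphic arrangement}
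\[
\B(G,\psi):\quad
\begin{cases}
x_i\pm x_j=0 & (i<j),\\
x_i\pm x_j=1 & (i<j,\ (i,j)\in E_G),\\
x_i\pm x_j=-1 & (i<j,\ (j,i)\in E_G),\\
x_i=c & (c\in\psi(i)).
\end{cases}
\]
It is modeled on a type $A$ construction from \cite{ATT}. The Coxeter, Shi and Catalan arrangements of types $B$ and $D$ are all of this form.

We call an affine arrangement $\A$ free, supersolvable or flag-accurate if its cone $\cc\A$ is so (see \S\ref{sec:pre}). The main theorem of \cite{TT} concerns the \tbf{Shi descendants}.

\begin{theorem}[{\cite[Theorem 1.8]{TT}}]\label{thm:TT1}
Let $m\ge1$, $1\le k\le\ell$, $0\le p\le\ell$ and $m_i=m-1+\min\{\ell-i+1,k\}$. Let $E_G=\{(i,j)\mid i<j\le\ell+1-k\}$, and let $\psi(i)$ be $[1-m_i,m_i]$ for $i\le p$ and $[-m_i,m_i]$ for $i>p$. Then $\cc\B(G,\psi)$ is flag-accurate with exponents $\{1,(2m+2\ell-2)^p,(2m+2\ell-1)^{\ell-p}\}$. It is supersolvable exactly when $k=\ell$.
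\end{theorem}

When $G$ has no edges, $\B(G,\psi)$ is called a \tbf{type $B$ $N$-Ish arrangement}.

\begin{theorem}[{\cite[Theorem 1.13]{TT}}]\label{thm:TT2}
Suppose that $G$ has no edges, that every weight contains $0$, and that no two weights have the same even cardinality. Then $\B(G,\psi)$ is free if and only if it is supersolvable, if and only if the vertices can be renumbered so that $\pm\psi(i)\subseteq\psi(i-1)$ for all $i\ge2$.
\end{theorem}

Complete answers are known for some neighboring families. The free arrangements between the Coxeter and Catalan arrangements of type $A$ were determined by Abe, Nuida and Numata \cite{ANN} and Abe \cite{Abe12}. Abe and Tran \cite{AT} treated the arrangements between Shi and Catalan for every root system, and Liang \cite{Liang} recently classified the free subarrangements of $\Cox(B_\ell)$. We know of no such result for $\B(G,\psi)$. In this paper we decide its freeness and supersolvability for every $(G,\psi)$.

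\subsection{Freeness}

A pair of vertices $i<j$ is \tbf{empty}, \tbf{simple} or \tbf{double} if it carries $0$, $1$ or $2$ edges. We call $G$ \tbf{normal} if the edge of each simple pair $i<j$ is $(i,j)$.

The substitution $x_i\mapsto-x_i$ negates $\psi(i)$ and reverses the edges between $i$ and the larger vertices. Hence $G$ can be made normal unless two simple pairs $i<j$ and $i<k$ are oriented oppositely. In that case $\B(G,\psi)$ is not free (Lemma \ref{lem:graph}). So, apart from that lemma, \emph{we assume that $G$ is normal}. We write $i\perp j$ for an empty pair, $i\dbl j$ for a double pair, and $i\to j$ for a simple pair $i<j$.

A \tbf{signed vertex} is an element $a\in\{\pm1,\dots,\pm\ell\}$. It lies \tbf{over} the vertex $|a|$, and we put $x_{-i}=-x_i$. Signed vertices $a,b$ over different vertices are \tbf{linked}, written $a\sim b$, if $x_a+x_b=1$ belongs to $\B(G,\psi)$. Thus an empty pair gives no link, a double pair gives all four, and $i\to j$ gives exactly $i\sim j$ and $i\sim-j$.

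\tbf{Notation.} The \tbf{size} of a vertex is $n_i=|\psi(i)|$. Put $\hp(i)=\psi(i)\cup-\psi(i)\cup\{0\}$. For $m\ge0$ put
\[
I_m=[-m,m],\qquad \W_m=\{N\mid[1-m,m-1]\subseteq N\subseteq[-m,m]\}.
\]
In particular $\W_0=\{\varnothing,\{0\}\}$. We write $n\preceq n'$ if $n<n'$, or if $n=n'$ is odd.

\begin{definition}\label{def:adm}
The pair $(G,\psi)$ is \tbf{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] If $i<j$ and $j\to k$, then $i\to j$ if and only if $i\to k$.
\item[(A2)] There is no cycle $a\sim b\not\sim c\sim d\not\sim a$ of signed vertices over four different vertices.
\item[(A3)] For any two vertices $i,j$:
\begin{enumerate}[(a)]
\item if $i\perp j$ and $n_i\ge n_j$, then either $\hp(j)\subseteq\psi(i)$, or $\psi(i)\in\{\psi(j),-\psi(j)\}$ and $|\hp(i)|=n_i+1$;
\item if $i\to j$, then for some $m\ge0$ either $\psi(i)=[1-m,m]$ and $\psi(j)\in\W_m$, or $\psi(i)\in\{I_m,I_m+1\}$ and $\psi(j)=I_m$;
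\item if $i\dbl j$, then $\psi(i),\psi(j)\in\W_m$ for some $m\ge0$.
\end{enumerate}
\item[(A4)] For any three vertices $i,j,v$:
\begin{enumerate}[(a)]
\item if $v\perp i$, $v\perp j$, and $i\to j$ or $i\dbl j$, then $n_v\preceq n_j$;
\item if $v\dbl i$, $v\dbl j$, and $i\to j$ or $i\perp j$, then $n_j\preceq n_v$;
\item if $v\perp i$, $v\dbl j$ and $i\to j$, then $n_v=n_j$ is odd and $n_i\le n_j$;
\item if $v\dbl i$, $v\perp j$ and $i\to j$, then $n_v=n_j$ is odd and $n_i\ge n_j$.
\end{enumerate}
\end{enumerate}
\end{definition}

The digraphs studied in \cite{TT} have no double pairs, so for them (A3c) and (A4b)--(A4d) are vacuous. Here is our main result.

\begin{theorem}\label{thm:free}
The following are equivalent:
\begin{enumerate}[(1)]
\item $(G,\psi)$ is admissible.
\item $\B(G,\psi)$ is free.
\item Every induced subgraph of $(G,\psi)$ with at most four vertices has a free arrangement.
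\end{enumerate}
\end{theorem}

Two disjoint simple pairs with all weights $\{0\}$ show that four cannot be replaced by three.

Let $e(G,\psi)$ be the multiset of roots of the characteristic polynomial of $\B(G,\psi)$. In the free case $\exp(\cc\B(G,\psi))=\{1\}\cup e(G,\psi)$. The proof of Theorem \ref{thm:free} computes these numbers by removing one vertex at a time. If there are no double pairs, then at each step one of the following two rules applies. A \tbf{king} is a vertex $r$ with $r\to j$ for all $j\ne r$.

\begin{theorem}\label{thm:exp}
Let $(G,\psi)$ be admissible.
\begin{enumerate}[(1)]
\item If $r$ is a king, then $e(G,\psi)=\{n_r+2\ell-2\}\cup\{d+2\mid d\in e(G-r,\psi)\}$.
\item Let $v$ have the least size among the isolated vertices, and let $T=\{u\ne v\mid n_v\not\preceq n_u\}$. Let $\psi'$ be $\hp$ on $T$ and $\psi$ elsewhere. Then $(G-v,\psi')$ is admissible and
\[
e(G,\psi)=\{n_v+2\ell-2-|T|\}\cup e(G-v,\psi').
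\]
\end{enumerate}
\end{theorem}

\subsection{Supersolvability and flag-accuracy}

An isolated vertex $v$ is \tbf{removable} if $\hp(v)\subseteq\psi(u)$ for all $u\ne v$. Deleting such a vertex does not affect supersolvability (\S\ref{subsec:ss}), and for $\ell=1$ supersolvability is automatic. The next theorem therefore covers all cases.

\begin{theorem}\label{thm:ss}
Suppose that $\ell\ge2$ and that no vertex is removable. Then $\B(G,\psi)$ is supersolvable if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $G$ has no edges, and there is $c$ with $0\in\psi(i)\subseteq\{0,c,-c\}$ for all $i$.
\item $G$ has no edges, $\ell\le3$, and all weights are empty.
\item There is a vertex $r$ such that every nonempty pair has the form $r\to j$, $\psi(r)\subseteq\{0,1\}$, and $\psi(j)=\{0\}$ for all $j\ne r$. Moreover, $r$ is a king if $\psi(r)=\{1\}$.
\item $\ell=2$, and the pair is either simple with empty weights or double with weights in $\W_0$.
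\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:flag}
Suppose that $G$ has no double pairs, and that $G$ is connected or all weights lie in one $\W_m$. Then $\B(G,\psi)$ is flag-accurate if and only if it is free.
\end{theorem}

These results contain Theorem \ref{thm:TT1}. There the tournament on $[\ell+1-k]$ is connected and admissible. The other vertices can be added one by one as removable vertices with nondecreasing exponents, which preserves flag-accuracy (\S\ref{subsec:ss}).

Neither hypothesis of Theorem \ref{thm:flag} can be dropped (Example \ref{ex:sharp}). We do not classify the flag-accurate arrangements in the remaining cases.

\subsection{Type $B$ $N$-Ish arrangements}

In type $A$, the free $N$-Ish arrangements and their bases were found by Abe, Suyama and Tsujie \cite{AST}. In type $B$, besides Theorem \ref{thm:TT2}, Tran and Tsujie settled two further cases with $0\in\psi(i)$ for all $i$: the case $\ell=2$ and the case of nonnegative weights. They left the general characterization open and asked for bases \cite[\S1.2]{TT}. Theorem \ref{thm:ss} answers the question on supersolvability, and Theorem \ref{thm:free} gives the following.

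\begin{corollary}
If $G$ has no edges, then $\B(G,\psi)$ is free if and only if any two weights satisfy \textup{(A3a)}.
\end{corollary}

A basis for each of these arrangements is given in Theorem \ref{thm:basis}.

\section{Preliminaries}\label{sec:pre}

\subsection{Free arrangements}

We follow \cite{OT}. A central arrangement $\A$ is \tbf{free} if its module $D(\A)$ of logarithmic derivations is free. The degrees of a homogeneous basis are its \tbf{exponents}. An essential free arrangement with exponents $d_1\le\dots\le d_n$ is \tbf{flag-accurate} \cite{MRT} if it has flats $X_1\subset\dots\subset X_n$, $\dim X_k=k$, such that each restriction $\A^{X_k}$ is free with exponents $d_1,\dots,d_k$. A nonessential arrangement is replaced by its essentialization.

For an affine arrangement $\A$ write $\chi_\A(t)=t^\ell-b_1t^{\ell-1}+b_2t^{\ell-2}-\cdots$. Then $b_1=|\A|$ and $b_2=\sum_X(|\A_X|-1)$, summed over the flats of codimension two. If $\A$ is free, Terao's factorization theorem says that the exponents of $\cc\A$ are $1$ and the roots of $\chi_\A$. The hyperplane at infinity is $z=0$.

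Freeness and supersolvability pass to localizations. In particular they pass from $(G,\psi)$ to its induced subgraphs.

For any affine hyperplane $H$, in $\A$ or not, let $\A^H$ be the arrangement cut out on $H$ by the members of $\A$ not parallel to $H$.

\begin{lemma}\label{lem:div}
If $\A^H$ is free and $\chi_{\A^H}$ divides $\chi_\A$, then $\A$ is free.
\end{lemma}

\begin{proof}
For $H\in\A$ this is Abe's division theorem \cite[Theorem 1.1]{Abe16}. Otherwise that theorem applies to $\A\cup\{H\}$, whose characteristic polynomial is $\chi_\A-\chi_{\A^H}$. The exponents of $\cc\A^H$ are then among those of $\cc(\A\cup\{H\})$, and the addition-deletion theorem \cite[Theorem 4.51]{OT} shows that $\A$ is free.
\end{proof}

\begin{lemma}\label{lem:max}
If $\B(G,\psi)$ is free, then $\max e(G,\psi)\ge n_i$ for every $i$.
\end{lemma}

\begin{proof}
The logarithmic derivations that kill $z$ have a basis with degrees $e(G,\psi)$. Some member $\theta$ has $\theta(x_i)\ne0$, and $\theta(x_i)$ is divisible by $\prod_{c\in\psi(i)}(x_i-cz)$.
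\end{proof}

\subsection{Supersolvable arrangements}\label{subsec:ss}

A one-dimensional flat $X$ of an essential central arrangement $\A$ is a \tbf{modular coatom} if the intersection of any two members of $\A\setminus\A_X$ lies in a member of $\A_X$. The arrangement is \tbf{supersolvable} if it has rank at most two, or has a modular coatom $X$ with $\A_X$ supersolvable.

For any modular coatom $X$ the following hold \cite[Proposition 3.3]{MRT}.
\begin{itemize}
\item $\A$ is supersolvable if and only if $\A_X$ is. Its exponents are then $|\A\setminus\A_X|$ and the nonzero exponents of $\A_X$.
\item If $\A_X$ is flag-accurate with exponents at most $|\A\setminus\A_X|$, then $\A$ is flag-accurate.
\end{itemize}
If $v$ is removable and $\ell\ge2$, the definition shows directly that the $x_v$-axis is a modular coatom of $\cc\B(G,\psi)$; compare \cite[\S3.1]{TT}.

\subsection{Multiarrangements and deformations of type $A$}\label{subsec:multi}

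By Ziegler's theorem \cite{Z}, the roots of a free line arrangement are the exponents of the multiarrangement formed by its directions, each counted with its number of lines. For three directions with multiplicities in $\{1,2,3\}$, these exponents differ by at most one \cite{Wak}.

\begin{theorem}[{\cite[Lemma 1.1 and Theorem 0.3]{Abe12}}]\label{thm:A}
Add to the braid arrangement the hyperplanes $y_s-y_t=1$ for the arrows $s\Rightarrow t$ of a loopless digraph. Call $s\Rightarrow t$ \tbf{strict} if $t\not\Rightarrow s$. If the resulting arrangement is free, then:
\begin{enumerate}[(1)]
\item the strict arrows form a transitive relation;
\item there is a vertex $k$ such that, for distinct $s,t\ne k$, $s\Rightarrow k\Rightarrow t$ implies $s\Rightarrow t$, and $s\not\Rightarrow k\not\Rightarrow t$ implies $s\not\Rightarrow t$.
\end{enumerate}
\end{theorem}

\subsection{Characteristic polynomials and configurations}\label{subsec:count}

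Our induction needs some half-integral hyperplanes. For $h\ge0$ let $\B_h(G,\psi)$ be $\B(G,\psi)$ together with
\[
x_i=\pm\tfrac12,\ \pm\tfrac32,\ \dots,\ \pm(h-\tfrac12)\qquad(i\in[\ell]).
\]
Write $\chi_{G,\psi}$ for the characteristic polynomial of $\B_0(G,\psi)=\B(G,\psi)$. A \tbf{configuration of radius $R$} is a point of $[-R,R]^\ell\subseteq\Z^\ell$ on no hyperplane of $\B(G,\psi)$.

\begin{lemma}\label{lem:count}
For large $R$ there are $\chi_{G,\psi}(2R+1)$ configurations of radius $R$. The characteristic polynomial of $\B_h(G,\psi)$ is $\chi_{G,\psi}(t-2h)$.
\end{lemma}

\begin{proof}
The nonzero minors of a matrix with columns $e_i$, $2e_i$, $e_i\pm e_j$ are powers of two up to sign. So for large odd $q$ the characteristic polynomial counts the points of the complement modulo $q$ \cite{Ath,KTT}.

Take $q=2R+2h+1$ and representatives in $[-R-h,R+h]$. The half-integral hyperplanes exclude exactly the values with $|x_i|>R$. A congruence $x_a+x_b\equiv0$ or $1$ is an equality unless $x_a=x_b=-R-h$, and $x_a=x_b$ is excluded anyway. So the complement is the set of configurations of radius $R$, for every $h$.
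\end{proof}

In a configuration we say that $i$ occupies the \tbf{cell} $|x_i|$. Distinct vertices occupy distinct cells. A signed vertex $a$ faces inward if $x_a>0$, and outward otherwise. Then $x_a+x_b=1$ means that $a$ and $b$ face each other from consecutive cells. This is forbidden when $a\sim b$.

A constant weight is denoted by its value. Shifting all cells by one gives
\begin{equation}\label{eq:shift}
\chi_{G,I_{m+1}}(t)=\chi_{G,I_m}(t-2).
\end{equation}

\section{Free type $B$ $\psi$-digraphic arrangements}

\subsection{Obstructions to freeness}

\begin{lemma}\label{lem:graph}
Let $G$ be any loopless digraph and suppose that $\B(G,\psi)$ is free. Then any two simple pairs $i<j$ and $i<k$ are oriented alike. If $G$ is normal, then \textup{(A1)} and \textup{(A2)} hold.
\end{lemma}

\begin{proof}
Take signed vertices $a_1,\dots,a_n$ over different vertices. The localization at $\{z=0,\ x_{a_1}=\dots=x_{a_n}\}$ is the cone over an arrangement as in Theorem \ref{thm:A}, where $a\Rightarrow b$ means $a\sim-b$. Strict arrows come only from simple pairs. A simple pair $i<j$ with hyperplanes $x_i\pm x_j=\sigma$ gives the strict arrows $\sigma i\Rightarrow\pm j$ and $\pm j\Rightarrow-\sigma i$.

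If $\sigma=1$ for $i<j$ and $\sigma=-1$ for $i<k$, then $k\Rightarrow i\Rightarrow j$ and $j\Rightarrow-i\Rightarrow k$. By transitivity both $k\Rightarrow j$ and $j\Rightarrow k$ are strict, which is absurd. For normal $G$, transitivity applied to $i\Rightarrow j\Rightarrow k$ and to $i\Rightarrow k\Rightarrow-j$ gives (A1).

A cycle as in (A2) gives $s\Rightarrow t$, $s'\Rightarrow t'$, $s\not\Rightarrow t'$ and $s'\not\Rightarrow t$ for $(s,t,s',t')=(a,-b,c,-d)$. Up to exchanging the primes and reversing all arrows, the vertex of Theorem \ref{thm:A}(2) is $s$. Then $s'\Rightarrow s$ implies $s'\Rightarrow t$, and $s'\not\Rightarrow s$ implies $s'\not\Rightarrow t'$. Both are contradictions.
\end{proof}

Put $\mu_{ij}=1,2,3$ for an empty, simple or double pair. This is the number of hyperplanes parallel to each of $x_i\pm x_j=0$.

\begin{lemma}\label{lem:pair}
If $\ell=2$ and $\B(G,\psi)$ is free, then \textup{(A3)} holds. With $d=n_1-n_2$, the distance between the two roots is
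\[
\Delta_{12}=\begin{cases}
|d|&\text{if the pair is simple},\\
0&\text{if it is not simple and $n_1=n_2$ is even},\\
\bigl||d|-2\bigr|&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $A=\psi(1)$, $B=\psi(2)$ and $\mu=\mu_{12}$.

\emph{Empty pair.} We follow \cite[Propositions 4.1 and 4.4]{TT}, without assuming $0\in A\cap B$. Let $d\ge0$. The multiarrangement at infinity is $x_1^{n_1}x_2^{n_2}(x_1^2-x_2^2)$. If $n_1=n_2=n$ is even, Saito's criterion gives the basis
\[
x_1^nx_2\partial_1+x_1x_2^n\partial_2,\qquad x_1^{n+1}\partial_1+x_2^{n+1}\partial_2.
\]
Otherwise there is an odd $o\in[n_2,n_1]$, and a basis is
\[
x_1^{n_1-o}(x_1^o\partial_1+x_2^o\partial_2),\qquad x_2^{n_2}(x_1^2-x_2^2)\partial_2.
\]
So the roots are $(n+1,n+1)$ or $(n_1,n_2+2)$. On the other hand,
\[
b_2=n_1n_2+|A\cup B|+|A\cup-B\cup\{0\}|.
\]
In the first case the last two terms are $n$ and $n+1$ in some order. Hence $A=\pm B$ and $|\hp(1)|=n+1$. In the second case both terms equal $n_1$, so $\hp(2)\subseteq A$.

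\emph{Nonempty pair.} We have $b_2=n_1(n_2+2\mu)+\varepsilon$, where $\varepsilon$ is the contribution of the points with $x_1\notin A$. The points with half-integral coordinates give $\varepsilon\ge2\mu-2>0$. By Lemma \ref{lem:max} this forces $n_1<n_2+2\mu$. Since the roots are real, $4\varepsilon\le(2\mu-d)^2$, and so $d\le\mu-1$. The same argument for $x_2$ gives $|d|\le\mu-1$. Put $F=b_2-(n_1+\mu)(n_2+\mu)$. Then
\[
\Delta_{12}^2=d^2-4F\ge0.
\]

Let the pair be simple. Put $L_{2t}=\{t,-t\}$ and $L_{2t+1}=\{t+1,-t\}$ for $t\ge0$. Let $c_s=|B\cap L_s|$ for even $s$ and $c_s=|A\cap L_s|$ for odd $s$. The four diagonal lines meet in four points. They meet $x_1=a$ at $x_2=\pm a,\pm(a-1)$, and they meet $x_2=b$ at $x_1=\pm b,1\pm b$. Hence
\[
b_2=4+(4n_1-c_1)+(4n_2-2c_0)+n_1n_2-\sum_{s\ge1}c_{s-1}c_s,
\qquad
F=\sum_{s\ge1}c_s(|L_{s-1}|-c_{s-1}).
\]
Thus $F\ge0$, and $|d|\le1$ gives $F=0$. So $c_s=|L_s|$ below the last index with $c_s\ne0$. This is (A3b), and $\Delta_{12}=|d|$.

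Let the pair be double. For $t\ge0$ let $\lambda_t$, $a_t$, $b'_t$ be the cardinalities of $\{\pm t\}$, $A\cap\{\pm t\}$, $B\cap\{\pm t\}$. The six diagonal lines meet in nine points. They meet the line $x_i=\pm t$ in $3$ points if $t=0$, and in $\lambda_{t-1}+4$ points if $t\ge1$. Exactly $\sum_{|s-t|\le1}a_sb'_t$ points of $A\times B$ lie on a diagonal line. Collecting terms gives $F+1=\sum_{t\ge0}\kappa_t+\rho$, where
\begin{gather*}
\kappa_0=1-a_0b'_0,\qquad\kappa_t=a_t+b'_t-a_tb'_t\quad(t\ge1),\\
\rho=\sum_{t\ge1}\bigl(a_t(\lambda_{t-1}-b'_{t-1})+b'_t(\lambda_{t-1}-a_{t-1})\bigr).
\end{gather*}
Here $\kappa_t\ge|a_t-b'_t|$ and $\rho\ge0$. From $|d|\le2$ and $4F\le d^2$ we get $F+1\le\max\{1,|d|\}$. So $\rho=0$, unless $\rho=1$ and all $\kappa_t$ vanish. The latter is impossible, since it makes $a_t,b'_t$ even for all $t\ge1$.

Let $m$ be the last index with $a_m+b'_m>0$. If there is none, or if $m=0$, then $A,B\in\W_0$. Otherwise assume by symmetry that $a_m>0$. Then $\rho=0$ gives $b'_{m-1}=\lambda_{m-1}$. If $a_{m-1}<\lambda_{m-1}$, then $b'_m=0$, so $a_t-b'_t$ takes both signs and $\sum\kappa_t\ge|d|+2$, a contradiction. Hence $a_{m-1}=\lambda_{m-1}$, and $\rho=0$ gives $a_t=b'_t=\lambda_t$ for all $t<m$. This is (A3c). Finally $F=\kappa_m-1$, which gives the stated values of $\Delta_{12}$.
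\end{proof}

For three vertices we sum local contributions to $b_2$, as in the method of mixed products of Abe, Terao and Wakefield \cite{ATW}.

\begin{lemma}\label{lem:triple}
If $\ell=3$ and $\B(G,\psi)$ is free, then \textup{(A4)} holds.
\end{lemma}

\begin{proof}
Call the vertices $i,j,v$. Put $y_v=n_v+2\mu_{ij}$, and define $y_i,y_j$ likewise. Let $M=\mu_{ij}+\mu_{iv}+\mu_{jv}$, and let $\Delta\in\{0,1\}$ be its parity. Put
\[
P=(y_i-y_j)^2+(y_i-y_v)^2+(y_j-y_v)^2,\qquad
Q=\Delta_{ij}^2+\Delta_{iv}^2+\Delta_{jv}^2+4\Delta^2.
\]
The arrangement $\Cox(B_3)$ has three flats of type $B_2$, four of type $A_2$ and six of type $A_1\times A_1$. The hyperplanes of $\B(G,\psi)$ parallel to one of these flats form a free arrangement. By Lemma \ref{lem:pair} and \S\ref{subsec:multi}, with sums over the three choices of $v$,
\[
4b_2=\sum(n_i+n_j+2\mu_{ij})^2+4M^2+8\sum n_v\mu_{ij}-Q
=\Bigl(\sum y_v\Bigr)^2+\sum y_v^2-Q.
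\]
Therefore the roots $d_1,d_2,d_3$ satisfy
\begin{equation}\label{eq:roots}
\sum d_k=\sum y_v,\qquad 2\sum d_k^2=\Bigl(\sum y_v\Bigr)^2-\sum y_v^2+Q.
\end{equation}
These equations remain true if one constant is subtracted from all $d$'s and $y$'s. The inequality $3\sum d_k^2\ge(\sum d_k)^2$ reads
\begin{equation}\label{eq:PQ}
P\le3Q.
\end{equation}

(a) Put $\mu=\mu_{ij}$. First suppose that $n_v>n_i,n_j$. Let $f_k=d_k-n_v$ and $s=\sum f_k$. We have $|y_i-n_v|=\Delta_{iv}$ and $|y_j-n_v|=\Delta_{jv}$, so \eqref{eq:roots} gives
\[
2\sum f_k^2=s^2-K,\qquad K=4\mu^2-\Delta_{ij}^2-4\Delta^2.
\]
Here $K\ge15$ for $\mu=2$ and $K\ge28$ for $\mu=3$. Inequality \eqref{eq:PQ} says $s^2\ge3K$. Since
\[
s=2\mu+(n_i+2-n_v)+(n_j+2-n_v)\le2\mu+2,
\]
it forces $s<0$. By Lemma \ref{lem:max} some $f_k$ is nonnegative, so the other two have sum at most $s$. Then $2\sum f_k^2\ge s^2$, a contradiction.

Now suppose that $n_v\le\max\{n_i,n_j\}$ and $n_v\not\preceq n_j$. If $i\dbl j$ we may assume $n_j\le n_i$. Subtracting one even number from all sizes changes neither $P$ nor $Q$. By (A3) only the following cases remain, and each violates \eqref{eq:PQ}.
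\[
\begin{array}{c|cc|cccccc}
\mu&2&2&3&3&3&3&3&3\\
n_i&0&0&0&1&1&0&1&1\\
n_j&-1&0&-1&-1&-1&0&0&0\\
n_v&0&0&0&0&1&0&0&1\\ \hline
P&14&8&42&38&56&32&26&42\\
3Q&6&0&18&18&24&12&18&30
\end{array}
\]

(b) Suppose that $i\perp j$ and that no $\W_m$ contains both $\psi(i)$ and $\psi(j)$. By (A3c), after exchanging $i$ and $j$ if necessary, $\alpha=n_i-n_v$ and $\beta=n_v-n_j$ lie in $\{1,2\}$. Then $P\ge(\alpha+4)^2\ge25$, while
\[
Q=4+(2-\alpha)^2+(2-\beta)^2+(\alpha+\beta-2)^2\le8.
\]
This contradicts \eqref{eq:PQ}.

In all other cases replace each size $n$ by $-n$ and each $\mu$ by $4-\mu$. This preserves $P$ and the formula for $Q$, and it turns a violation of (A4b) into numerical data violating (A4a). The proof of (a) excluded such data by \eqref{eq:PQ} alone, except when $s<0$. Here $s\ge2\mu>0$, because $n_v$ differs from $n_i$ and $n_j$ by at most two.

(c), (d) Now $\Delta=0$ and $y_i-y_j=n_i-n_j\pm4$, with the plus sign in (c). Hence $P\ge\frac32(y_i-y_j)^2\ge\frac{27}2$. Any two sizes differ by at most three, and $n_i=n_j$ if $n_i$ is odd. So $Q\le3$ unless $n_v=n_j$ is odd, and \eqref{eq:PQ} forces the latter. If the asserted inequality between $n_i$ and $n_j$ fails, then $|y_i-y_j|=5$ and $Q=6$, again contradicting \eqref{eq:PQ}.
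\end{proof}

\subsection{Elimination of vertices}

In this subsection $\ell\ge2$. A vertex is \tbf{universal} if it forms a double pair with every other vertex.

\begin{lemma}\label{lem:elim}
Let $r$ be a vertex, and suppose that one of the following cases $\kappa=0,1,2$ occurs:
\begin{enumerate}
\item[$(0)$] $r$ is removable;
\item[$(1)$] $r$ is a king, $\psi(r)=[1-m,m]$, and all weights lie in $\W_m$;
\item[$(2)$] $r$ is universal, $\psi(r)=I_m$, and all weights lie in $\W_m$.
\end{enumerate}
Then $\chi_{G,\psi}(t)=(t-n_r-2\ell+2)\,\chi_{G-r,\psi}(t-2\kappa)$. Moreover, for each $h\ge0$ there is a hyperplane $H$ with $\B_h(G,\psi)^H=\B_{h+\kappa}(G-r,\psi)$.
\end{lemma}

\begin{proof}
For the last assertion take $x_r=0$ if $\kappa=0$, and $x_r=h+\frac12$ otherwise. For the first we count configurations, with $t=2R+1$.

(0) In a configuration of $G-r$ the $2\ell-2$ numbers $\pm x_u$ are distinct and lie outside $\psi(r)$. This leaves $t-n_r-2\ell+2$ values for $x_r$.

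(1) The possible values of $x_r$ are $p+1$ and $-p$ with $p\ge m$. Both require exactly that no other vertex occupy the cells $p,p+1$. For $p<R$, delete $r$ and the cell $p+1$, and move the outer cells inward. The weights do not affect cells beyond $m$. So this is a bijection onto the configurations of $G-r$ of radius $R-1$ in which the cell $p$ is empty.

Every configuration of $G-r$ of that radius has $R-m-\ell+1$ empty cells in $[m,R-1]$. It also arises once from $x_r=-R$. The factor is therefore $2(R-m-\ell+1)+1$.

(2) The values $x_r=\pm(p+1)$ with $p\ge m$ require exactly that no other vertex occupy the cells $p,p+1,p+2$. For $p\le R-2$, delete the cells $p+1,p+2$ as above. Every configuration of $G-r$ of radius $R-2$ has $R-m-\ell$ empty cells in $[m,R-2]$, and it also arises from $x_r=\pm R$. The factor is $2(R-m-\ell+1)$.
\end{proof}

If $i\to j$, we call $j$ a \tbf{child} of $i$. A \tbf{root} is a vertex that is not a child. Under (A1) every child has exactly one parent that is a root. So the vertices split into \tbf{families}, each consisting of a root and its children, and every simple pair lies inside a family.

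A signed vertex is \tbf{void} if it has no links. It is \tbf{full} if it is linked to all signed vertices over the other vertices. In both cases it lies over a root, since $i\to j$ gives $i\sim\pm j$ and $-i\not\sim\pm j$.

\begin{lemma}\label{lem:extreme}
If \textup{(A1)} and \textup{(A2)} hold, then some signed vertex is void or full. If moreover there are no double pairs, then $G$ has a king or an isolated vertex.
\end{lemma}

\begin{proof}
The links among the positive signed vertices form the graph of nonempty pairs. Those among the negative ones form the graph of double pairs. By (A2) both are threshold graphs, so each has an isolated or a dominating vertex \cite{CH}. Without double pairs, a dominating vertex of the first graph forces a single family, whose root is a king. This proves the second assertion.

For the first, we may assume that $G$ has no isolated vertex, no universal vertex and no king. Then some vertex $j$ lies in no empty pair, and some vertex $k$ lies in no double pair. If $j$ is a root then $j$ is full, and if $k$ is a root then $-k$ is void. Assume that neither is a root.

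There are at least two families, so $j\ne k$. The pair $\{j,k\}$ is then simple, so $j$ and $k$ are children of one root $r$. Take $v$ in another family. Then $v\dbl j$ and $v\perp k$. If $v\dbl r$, choose $a=\pm j$ and $b=\pm k$ with $a\sim b$; then $v\sim-r\not\sim a\sim b\not\sim v$. If $v\perp r$, choose them with $a\not\sim b$; then $v\sim a\not\sim b\sim r\not\sim v$. Both contradict (A2).
\end{proof}

Fix $m\ge0$. Let $H_a$ be the hyperplane $x_a=m$ if $a$ is void, and $x_a=m+1$ if $a$ is full. Thus $H_a$ belongs to $\B(G,I_m)$ in the first case but not in the second. The next proof uses circular placements, in the style of Athanasiadis \cite{Ath}.

\begin{lemma}\label{lem:const}
Assume \textup{(A1)} and \textup{(A2)}. Let $a$ be void or full, and put $r=|a|$. There is a weight $\psi_a$ such that $(G-r,\psi_a)$ is admissible, $\B_h(G,I_m)^{H_a}=\B_h(G-r,\psi_a)$ for all $h$, and
\[
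\chi_{G,I_m}(t)=(t-2m-2\ell+1)\,\chi_{G-r,\psi_a}(t).
\]
\end{lemma}

\begin{proof}
Let $H_a$ be $x_a=m'$. As $r$ is a root, $j\sim-a$ if and only if $-j\sim-a$. Substituting $x_a=m'$ gives the stated restriction, with
\[
\psi_a(j)=I_{m'+1}\ \text{ if } j\sim-a,\qquad \psi_a(j)=I_{m'}\ \text{ otherwise}.
\]

\emph{Admissibility.} The weight $\psi_a(j)$ depends only on whether $j$ is a child of $r$. So it is constant on simple pairs, and (A3) follows. Next let $b,b',c$ lie over three different vertices of $G-r$, with $b\sim c\not\sim b'$. Then the new sizes satisfy $n_{|b'|}\le n_{|b|}$, for otherwise $-a\sim b'\not\sim c\sim b\not\sim-a$. All sizes are odd. Hence $c=i$ gives (A4a), $c=-i$ gives (A4b), $c=i$ and $c=j$ give (A4c), and $c=-i$ and $c=j$ give (A4d).

\emph{The polynomial.} Close the $L=R-m+1$ cells $m,\dots,R$ into a circle. Consider the placements of the vertices in distinct cells, each with one of two orientations, such that no linked signed vertices face each other from neighboring cells. Let $C$ be their number.

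The configurations of $(G,I_m)$ are the placements with the cell $m$ empty. By rotation there are $C(L-\ell)/L$ of them. By rotation and reflection, $C/(2L)$ placements have $r$ in the cell $m$ with $-a$ facing the cell $m+1$. We claim that these correspond to the configurations of $(G-r,\psi_a)$ of radius $R$. If $a$ is void, it puts no condition on the cell $R$, and the claim is clear. If $a$ is full, it forces the cell $R$ to be empty, and we shift the other vertices outward by one cell. The ratio of the two counts is $2(L-\ell)=(2R+1)-2m-2\ell+1$.
\end{proof}

The next proposition says that, up to adding and deleting coordinate hyperplanes, one of these eliminations is always available.

\begin{proposition}\label{prop:structure}
If $(G,\psi)$ is admissible, then one of the following holds:
\begin{enumerate}[(I)]
\item Some vertex satisfies the hypothesis of Lemma \ref{lem:elim}.
\item There are a set $S$ of at least two isolated vertices, a set $M=-M\ni0$, and $c\in M$, such that $\psi(i)=M\setminus\{c_i\}$ with $c_i=\pm c$ for $i\in S$, and $M\subseteq\psi(u)$ for $u\notin S$.
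\item For some $m\ge0$, the symmetric difference of $\B(G,\psi)$ and $\B(G,I_m)$ is $\{H_a\mid a\in S\}$. Here the possibly empty set $S$ consists of void signed vertices, or consists of full ones, or equals $\{r,-r\}$ for a king $r$.
\item All pairs are double and all weights are empty.
\end{enumerate}
\end{proposition}

\begin{proof}
By (A3), a child or a member of a double pair that has size $2m+1$ has weight $I_m$. In the two claims below, $r$ is a root with at least one child.

\medskip\noindent\emph{Claim 1. Suppose that $-r$ is void, and that some $v_0\perp r$ is not isolated or has $n_{v_0}\not\preceq n_r$. Then for some $m$ we have $\psi(r)\in\{[1-m,m],I_m\}$, and all other nonisolated vertices have weight $I_m$. If $v_0$ is isolated, then $n_r=2m$.}

Define $m$ by $n_r\in\{2m,2m+1\}$. By (A3b) the children of $r$ have size at most $2m+1$. Let $v\perp r$ be nonisolated. Suppose that $v\perp j$ for all children $j$ of $r$. Then $v$ has a neighbor $u\perp r$, and $r\sim j\not\sim v\sim u\not\sim r$ contradicts (A2). So $v\dbl j$ for some child $j$, and (A4c) gives $n_v=2m+1$.

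Let $j$ be any child of $r$. If $v_0$ is not isolated, then (A4a) or (A4c) gives $n_j\ge n_{v_0}=2m+1$, and (A3a) for $\{r,v_0\}$ excludes $\psi(r)=I_m+1$. If $v_0$ is isolated, then $n_{v_0}\preceq n_j$ by (A4a), so $n_j>n_r$. Hence $n_j=2m+1$ and $n_r=2m$.

\medskip\noindent\emph{Claim 2. Suppose that $r$ is full, and that some $v_0\dbl r$ is not universal or has $n_r\not\preceq n_{v_0}$. Then for some $m$ we have $\psi(r)\in\{I_m,[-m,m+1]\}$, and all other nonuniversal vertices have weight $I_m$. If $v_0$ is universal, then $n_r=2m+2$.}

Define $m$ by $n_r\in\{2m+1,2m+2\}$. The children of $r$ have size at least $2m+1$. Let $v\dbl r$ be nonuniversal. Suppose that $v\dbl j$ for all children $j$ of $r$. Then some $u\dbl r$ forms a pair with $v$ that is not double, and $j\sim-v\not\sim-u\sim-r\not\sim j$ contradicts (A2). So $v\perp j$ for some child $j$, and (A4d) gives $n_v=2m+1$.

Let $j$ be any child of $r$. If $v_0$ is not universal, then (A4b) or (A4d) gives $n_j\le2m+1$. If $v_0$ is universal, then $n_j\preceq n_{v_0}$ by (A4b), so $n_j<n_r$. In both cases $n_j=2m+1$, and in particular $m\ge0$. Now (A3b) and (A3c) give $\psi(r)$.

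\medskip\noindent\emph{Case 1: $G$ has an isolated vertex.} Let $v$ be one of least size.

Suppose first that $n_v\preceq n_u$ for all nonisolated $u$. If this holds for all $u\ne v$, then $v$ is removable by (A3a). Otherwise $n_v$ is even, and (A3a) gives (II) with $S=\{u\mid n_u=n_v\}$ and $M=\hp(v)$.

Suppose next that $n_v\not\preceq n_r$ for a nonisolated $r$. By (A4a), $r$ is a root and lies in no double pair. So Claim 1 applies with $v_0=v$. Every isolated $u$ satisfies $2m=n_r\le n_v\le n_u\le2m+1$, the last inequality by (A4a). By (A3a) for $\{u,r\}$, its weight is $\pm[1-m,m]$ or $I_m$. So (III) holds with void signed vertices.

\medskip\noindent\emph{Case 2: $G$ has a universal vertex.} Let $v$ be one of greatest size.

Suppose first that $n_u\preceq n_v$ for all nonuniversal $u$. By (A3c) all weights lie in $\W_m$, where $n_v\in\{2m,2m+1\}$. If $n_v$ is odd we have (I), and if $n_v=0$ we have (IV). If $n_v=2m>0$, the nonuniversal vertices have weight $I_{m-1}$. Then (III) holds for $m-1$ with full signed vertices.

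Suppose next that $n_r\not\preceq n_v$ for a nonuniversal $r$. By (A4b), $r$ is a root and lies in no empty pair. So Claim 2 applies with $v_0=v$. Every universal $u$ satisfies $2m+1\le n_u\le n_v\le n_r=2m+2$, the first inequality by (A4b). By (A3c), (III) holds with full signed vertices.

\medskip\noindent\emph{Case 3: no vertex is isolated or universal.} By Lemma \ref{lem:extreme} there is a void or full signed vertex over some root $r$. This root has a child, since otherwise it would be isolated or universal. If $r$ is not a king, then Claim 1 or Claim 2 gives (III). If $r$ is a king, then (A3b) gives (I) when $n_r$ is even, and (III) with $S=\varnothing$ or $S=\{r,-r\}$ when $n_r$ is odd.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:free} and \ref{thm:exp}}

\begin{proof}[\tbf{Proof of Theorem \ref{thm:free}}]
Localization gives (2)$\Rightarrow$(3). Lemmas \ref{lem:graph}--\ref{lem:triple} give (3)$\Rightarrow$(1).

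For (1)$\Rightarrow$(2) we show by induction on $\ell$ that $\A=\B_h(G,\psi)$ is free for all $h\ge0$. The case $\ell=1$ is trivial. For $\ell\ge2$, by Lemma \ref{lem:div} it suffices to find $H$ such that $\A^H=\B_{h'}(G',\psi')$ for an admissible pair and $\chi_{\A^H}$ divides $\chi_\A$. We go through the cases of Proposition \ref{prop:structure}. Polynomials are written for $h=0$; Lemma \ref{lem:count} gives them for general $h$.

(I) This is Lemma \ref{lem:elim}.

(II) Let $\psi^+$ be $M$ on $S$ and $\psi$ elsewhere. Then $(G,\psi^+)$ is admissible, and each $i\in S$ is removable in it. We obtain $\A$ from $\B_h(G,\psi^+)$ by deleting the hyperplanes $x_i=c_i$ one at a time. At every stage the restriction to $x_i=c_i$ is $\B_h(G-i,\psi^+)$, since $x_j=\pm x_i$ restricts to $x_j=\pm c$. These restrictions are isomorphic for all $i\in S$. Deletion-restriction gives
\begin{equation}\label{eq:II}
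\chi_{G,\psi}(t)=(t-|M|-2\ell+2+|S|)\,\chi_{G-i,\psi^+}(t).
\end{equation}
So we may take $H$ to be $x_i=c_i$.

(III) Pass from $\B_h(G,I_m)$ to $\A$ one hyperplane at a time. For $a,b\in S$, the hyperplanes $H_a,H_b$ are parallel or meet inside $x_a=x_b$. Hence the restriction to $H_a$ is $\B_h(G-|a|,\psi_a)$ at every stage. By Lemma \ref{lem:const} its characteristic polynomial does not depend on $a$. If $s^-$ hyperplanes are deleted and $s^+$ are added, then
\begin{equation}\label{eq:III}
\chi_{G,\psi}(t)=(t-2m-2\ell+1+s^--s^+)\,\chi_{G-|a|,\psi_a}(t).
\end{equation}
Take $H=H_a$ with $a\in S$. If $S$ is empty, take $a$ from Lemma \ref{lem:extreme}.

(IV) Delete the hyperplanes $x_i=0$ from $\B_h(G,I_0)$ one at a time. The restriction to $x_i=0$ is always $\B_h(G-i,I_1)$, and $(G-i,I_1)$ is admissible. By repeated use of Lemma \ref{lem:elim}(2), the roots of $\chi_{G,I_0}$ are $2\ell-1,2\ell+1,\dots,4\ell-3$. Those of $\chi_{G-i,I_1}$ are the same without the last one. Hence $\chi_{G,\psi}(t)=(t-3\ell+3)\chi_{G-i,I_1}(t)$, and we may take $H$ to be $x_i=0$.
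\end{proof}

\begin{proof}[\tbf{Proof of Theorem \ref{thm:exp}}]
Let $\ell\ge2$, the case $\ell=1$ being trivial.

(1) For even $n_r$ this is Lemma \ref{lem:elim}(1). For $n_r=2m+1$ use \eqref{eq:III} with $a=-r$, where $s^-=s^+$ and $\psi_a=I_{m+1}$, and then \eqref{eq:shift}.

(2) Case 1 in the proof of Proposition \ref{prop:structure} has three outcomes. In the first, $T=\varnothing$ and Lemma \ref{lem:elim}(0) applies. In the second, $S=T\cup\{v\}$ and \eqref{eq:II} applies. In the third, $\psi'=I_m$ on $G-v$, and \eqref{eq:III} applies with $s^+=0$ and $s^-=|T|+2m+1-n_v$. Its last factor equals $\chi_{G-v,I_m}$, by Lemmas \ref{lem:const} and \ref{lem:elim}(0).
\end{proof}

\section{Supersolvable and flag-accurate arrangements}

\subsection{Proof of Theorem \ref{thm:ss}}

\begin{lemma}\label{lem:ss2}
Let $\ell=2$ and let $\B(G,\psi)$ be supersolvable. If $1\to2$, then $\psi(1)\subseteq\{0,1\}$ and $\psi(2)=\{0\}$, or both weights are empty. If $1\dbl2$, then both weights lie in $\W_0$.
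\end{lemma}

\begin{proof}
A modular coatom lies on $d+1$ hyperplanes of the cone, for some $d\in e(G,\psi)$. Every coatom lies on $n_1+1$, on $n_2+1$, or on at most four hyperplanes. By Lemma \ref{lem:pair} the roots are $(n_1+n_2+2\mu_{12}\pm\Delta_{12})/2$, and both exceed $n_1$ and $n_2$. So the smaller root is at most $3$. Together with (A3), this leaves exactly the listed weights.
\end{proof}

\begin{proof}[\tbf{Proof of Theorem \ref{thm:ss}}]
Put $\A=\cc\B(G,\psi)$.

\emph{Sufficiency.} In (3) with $\psi(r)=\{1\}$, the substitution $x_r\mapsto1-x_r$ reduces us to $\psi(r)=\{0\}$. After this, in (1)--(3) the $z$-axis is a modular coatom. Its localization is $\Cox(B_\ell)$, or $\Cox(B_\ell)$ without one coordinate hyperplane, or $\Cox(D_\ell)$ with $\ell\le3$. All of these are supersolvable. In (4) the line $z=x_1-x_2=0$ is a modular coatom.

\emph{Necessity.} The pair $(G,\psi)$ is admissible by Theorem \ref{thm:free}. Lemma \ref{lem:ss2} settles the case of two adjacent vertices, so we exclude it. Let $X$ be a modular coatom.

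\medskip\noindent\emph{Case 1: $X$ lies at infinity.} Then $X$ is spanned by a vector with entries in $\{0,\pm1\}$.

Suppose that its support is $\{v\}$. If $a\sim b$ with $|b|=v$, then $x_a+x_b=z$ and $x_a=x_b$ force $2x_a=z$ to belong to $\A$, which is false. So $v$ is isolated. Comparing the hyperplanes $x_v=\pm x_u$ and $x_v=cz$ now shows that $v$ is removable, a contradiction.

So the vector has $x_a=x_b=1$ for some $a,b$ over different vertices. If it had a coordinate $x_k=0$, the hyperplane containing $X$ and $\{x_a+x_b=x_a+x_k=0\}$ would involve three variables. So the support is $[\ell]$. For the same reason $\ell\le3$ (compare $x_a+x_b=0$ with such a hyperplane on two other vertices), and for $\ell=3$ all weights are empty (compare it with $x_k=cz$ for the third vertex $k$).

Let $\ell=3$. Nonempty finite sets of integers satisfy $|E-E'|\ge|E|+|E'|-1$. Applied to the constant terms of the hyperplanes, modularity gives $\mu_{jk}\ge\mu_{ij}+\mu_{ik}-1$ for all three choices of $i$. Summing, all $\mu$'s equal $1$, and we have (2).

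Let $\ell=2$. As no vertex is removable, $n_1=n_2$ is even and both roots are $n_1+1$. Since $|\A_X|=2$, we get $n_1=0$, which is again (2).

\medskip\noindent\emph{Case 2: $X$ is the cone over a point $p$.} Comparison with $z=0$ shows that every parallel class has a member through $p$. So $\A_X$ is isomorphic to $\Cox(D_\ell)$ together with the hyperplanes $x_i=0$ for $\psi(i)\ne\varnothing$. Neither $\Cox(D_4)$ nor the non-Fano arrangement $\Cox(D_3)\cup\{x_1=0\}$ is supersolvable. Hence:
\begin{equation}\label{eq:empty}
\text{if two weights are empty, then $\ell\le3$ and all weights are empty.}
\end{equation}
Write each hyperplane missing $p$ as $\langle\rho,x-p\rangle=1$. By modularity, the difference of two such vectors $\rho$ is normal to a member of $\B(G,\psi)$.

Suppose that $G$ has no edges. Then $p=0$, every nonempty weight contains $0$, and nonzero elements of the weights of different vertices agree up to sign. As no vertex is removable, the least size is even and occurs twice. If it is $0$, then \eqref{eq:empty} gives (2). Otherwise we have (1).

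Suppose that $G$ has an edge, so that $\ell\ge3$. A nonempty pair $\{i,j\}$ supplies vectors $\rho$ proportional to $e_i+e_j$ and to $e_i-e_j$, two of each kind if it is double. Two nonempty pairs must share a vertex, and all their vectors must agree in that coordinate. This rules out a triangle, and it rules out a double pair together with another nonempty pair. By (A1), the nonempty pairs are therefore a single double pair or a star of pairs $r\to j$.

By Lemma \ref{lem:ss2}, (A4a) and (A3a), all weights lie in $\W_0$, except that $\psi(r)\subseteq\{0,1\}$. The members of a double pair have weight $\{0\}$ by (A4a). Each child $j$ in a star lies in an empty pair, so $p_j=0$. The two vectors of $r\to j$ then differ by a multiple of $e_j$, so $\psi(j)=\{0\}$.

By \eqref{eq:empty} at most one weight is empty. An isolated vertex with empty weight would thus be removable by (A3a). So all isolated vertices have weight $\{0\}$. Next to a double pair they would again be removable. Hence we have a star. Finally, (A3a) forbids isolated vertices if $\psi(r)=\{1\}$. This is (3).
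\end{proof}

\subsection{Proof of Theorem \ref{thm:flag}}

Call a descending chain of flats of an affine arrangement \tbf{good} if each step lowers the dimension by one and removes a largest root from the characteristic polynomial of the restriction. For $\ell\ge2$, a good chain from $\R^\ell$ down to a line proves flag-accuracy. Indeed, Lemma \ref{lem:div} shows from the bottom up that all the restrictions are free.

\begin{proof}[\tbf{Proof of Theorem \ref{thm:flag}}]
Let $(G,\psi)$ be admissible and $\ell\ge2$. If $G$ is connected, it has a king $r$. By (A3b) all weights then lie in one $\W_m$, after the substitution $x_r\mapsto1-x_r$ if necessary. So it suffices to show, by induction on $\ell$, that $\B_h(G,\psi)$ has a good chain down to a line whenever all weights lie in one $\W_m$ and $h\ge0$.

Remove the vertices one by one as in Theorem \ref{thm:exp}. Write the root of $\B_h(G,\psi)$ contributed by $u$ as $\delta(u)+2\ell-2+2h$. Removing a king $r$ gives $\delta(r)=n_r$ and leaves the other values as they are in $G-r$. Removing an isolated vertex $v$ gives $\delta(v)=n_v-|T|$, and the other values are those of $(G-v,\psi')$ lowered by $2$. Hence $\delta\le2m+1$, and $\delta\le2m-1$ on all vertices that come after an isolated one.

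Remove kings $k_1,\dots,k_p$ ($p\ge0$) until the remaining digraph $G'$ has an isolated vertex. Let $v$ and $T$ be as in Theorem \ref{thm:exp}(2) for $G'$, and put $k_{p+1}=v$. By (A3b), if a king has odd size, then all later vertices have that size.

\medskip\noindent\emph{Case 1: $n_v=2m+1$.} Let $u$ be the first $k_i$ of size $2m+1$. The earlier kings have weight $[1-m,m]$. The later vertices have weight $I_m$, with one possible exception. By Case 1 of Proposition \ref{prop:structure}, the exception occurs when $u=v$ and $T$ consists of one root of $G'$, of weight $[1-m,m]$. In either case $\delta(u)$ is maximal.

Restrict to $x_u=-m$. The earlier kings get the weight $[-m,m+1]$. The later vertices all get $I_{m+1}$ if $u\ne v$, and $I_m$ if $u=v$. The result is admissible with weights in $\W_{m+1}$. Each remaining $\delta$ has grown by $2$, so the remaining roots are unchanged. The induction hypothesis applies.

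\medskip\noindent\emph{Case 2: $n_v\le2m$.} Now $2m\ge n_{k_1}\ge\dots\ge n_{k_{p+1}}\ge2m-1$. So $\delta(k_1)\ge\dots\ge\delta(k_p)$ are $p$ largest values. After a sign change of $x_v$, no $\psi(k_i)$ contains $-m$. For $0\le s\le p$ put
\[
Y_s=\{x_{k_i}-x_{k_{i+1}}=1\text{ for }1\le i\le s\}.
\]
We claim that the restriction to $Y_s$ has characteristic polynomial
\begin{equation}\label{eq:block}
\chi_{G-\{k_1,\dots,k_s\},\psi}(t-2h-2s).
\end{equation}
Count its complement as in Lemma \ref{lem:count}. The coordinates $x_{k_1},\dots,x_{k_{s+1}}$ are consecutive residues, and no two have sum $0$ or $1$. So they are all positive or all nonpositive, and they fill cells $c,\dots,c+s$. The two ends of this block are $-k_1$ and $k_{s+1}$.

Contract the block to the single vertex $k_{s+1}$ in the cell $c$, keeping its sign, and move the outer cells inward by $s$. Neither $-k_1$ nor $-k_{s+1}$ is linked to a signed vertex outside the block. For a nonpositive block, the weights require exactly $c\ge m$, both before and after contraction. For a positive block they require exactly $c\notin\psi(k_{s+1})$. So contraction is a bijection onto the configurations of radius $R-s$. This proves \eqref{eq:block}, and the chain $Y_0\supset\dots\supset Y_p$ is good. If $G'=\{v\}$ we are done, so assume otherwise.

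Suppose that $n_v=2m-1$. Then $T=\varnothing$, and $\delta(v)$ is the largest remaining value. Cut $Y_p$ by $x_v=0$ if $p=0$, and by $x_v=h-\frac12$ if $p\ge1$. For $h=0$ the latter flat is cut out by $x_{k_p}+x_v=0$. The restriction is $\B_{h+p}(G'-v,\psi)$. It has the required roots, and the induction hypothesis applies.

Suppose that $n_v=2m$. By Case 1 of Proposition \ref{prop:structure}, after sign changes the vertices of $T$ have weight $[1-m,m]$, and the other vertices of $G'-v$ have weight $I_m$. Moreover at most one member of $T$ is nonisolated in $G'$.

If $|T|\ge2$, the largest remaining value is $2m-1$. Choose distinct $u,u'\in T$ with $u$ isolated in $G'$. Restricting $\B_h(G,\psi)$ to $x_u=-x_{u'}$ deletes $u$ and changes $\psi(u')$ to $I_m$. The new pair is admissible and of the same kind, with $|T|$ smaller by two. By Theorem \ref{thm:exp}(2), among the values $\delta$ on $G'$ one value $2m-1$ disappears and the others grow by $2$. Applying \eqref{eq:block} to the new pair, we see that cutting $Y_p$ by $x_u=-x_{u'}$ is a good step. Repeat this until $|T|\le1$.

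Now $\delta(v)=2m-|T|$ is the largest remaining value. Cut by $x_v=m$. For $m=0$ and $p\ge1$ this flat is cut out by $x_{k_p}+x_v=1$. For $m=p=0$ use $x_v=x_u$ instead, where $u\ne v$ and $T\subseteq\{u\}$. In all cases the restriction is $\B_h(G'-v,I_{m+p})$. It has the required roots by \eqref{eq:shift}, and the induction hypothesis applies.
\end{proof}

\begin{example}\label{ex:sharp}
The following arrangements are free but not flag-accurate.
\begin{enumerate}[(i)]
\item Let $G$ be edgeless with weights $[-3,3]$ and $[0,3]$. The exponents are $\{1,6,7\}$, so flag-accuracy requires a restriction of the cone with $7$ hyperplanes. The restrictions have $4$, $5$, $6$ or $8$.

\item Let $\ell=6$, with all weights $\{0\}$. Let $1\to2,3,4$, let $2\dbl3$, and let each of $2,3$ form a double pair with each of $4,5,6$. This digraph is connected. In the list $-1,\pm2,\pm3,\pm5,\pm6,1,\pm4$, each signed vertex is linked to all or to none of the later ones over other vertices. So (A2) holds, and the pair is admissible. Lemma \ref{lem:const} with $a=-1$, followed by Lemma \ref{lem:elim}, gives the exponents $\{1,11^4,13^2\}$.

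Flag-accuracy requires a hyperplane $H$ of the cone $\A$ with $|\A|-|\A^H|=13$. This difference is $35$ at infinity, and $11$, $15$, $16$ or $20$ for $x_i=0$. For a hyperplane involving a pair with $\mu_{ij}=\mu$, let $N(a)$ be the set of signed vertices outside the pair that are linked to $a$. The difference is
\begin{align*}
2\mu-1+|N(a)|+|N(b)|&\in\{11,14,15,19\}&&\text{for }x_a+x_b=z,\\
10+\mu+|N(a)\cap N(b)|+|N(-a)\cap N(-b)|&\ge15&&\text{for }x_a=x_b.
\end{align*}
\end{enumerate}
\end{example}

\section{Bases for type $B$ $N$-Ish arrangements}

Let $G$ be edgeless and let $\psi$ satisfy (A3a). We extend the triangular bases of \cite[Theorem 1.4]{AST} and \cite[Theorem 4.3]{TT}.

Put vertices of the same even size into one \tbf{block}, and every other vertex into a block of its own. Order the blocks by weakly decreasing size of their vertices. For a block $S$ let $E$ be the union of the earlier blocks, and put
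\[
\theta_S[F]=\sum_{s\notin E}F(x_s)\prod_{i\in E}(x_s^2-x_i^2)\,\frac{\partial}{\partial x_s},
\qquad f_N(t)=\prod_{c\in N}(t-cz).
\]
We attach $|S|$ functions $F(t)$ to the block $S$.
\begin{itemize}
\item If $S=\{k\}$, put $N=\psi(k)\cap-\psi(k)$ and take $f_N(t)\,f_{\psi(k)\setminus N}(x_k)$.
\item If $|S|\ge2$, then (A3a) gives $M$ and $c$ such that $\hp(i)=M$ and $\psi(i)=M\setminus\{c_i\}$ with $c_i=\pm c$ for all $i\in S$. Take
\[
t^{2j}f_M(t)\quad(0\le j\le|S|-2)\qquad\text{and}\qquad\frac{f_M(t)}{t^2-c^2z^2}\prod_{i\in S}(x_i+c_iz).
\]
\end{itemize}

\begin{theorem}\label{thm:basis}
These $\ell$ derivations $\theta_S[F]$ and the Euler derivation form a basis of $D(\cc\B(G,\psi))$.
\end{theorem}

\begin{proof}
If $s$ lies in a later block than $S$, then $\hp(s)\subseteq\psi(i)$ for $i\in S$. So $\psi(s)\cup\{0\}$ is contained in $N$ or in $M\setminus\{\pm c\}$, respectively. Hence for every $s\notin E$, $F(x_s)$ is a polynomial divisible by $f_{\psi(s)}(x_s)$.

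The function $F(t)\prod_{i\in E}(t^2-x_i^2)$ vanishes at $t=\pm x_i$ for $i\in E$. It is odd in $t$, except possibly when $S$ is the last block and a singleton, in which case the sum has one term. So $\theta_S[F]$ is tangent to all $x_i\pm x_j=0$, and it is logarithmic.

The coefficient matrix is block triangular. Its diagonal blocks are nonsingular, by Vandermonde's determinant and the linear independence of $1$ and the $t^{2j}(t^2-c^2z^2)$. The degrees belonging to $S$ add up to $\sum_{i\in S}n_i+2|E||S|+|S|(|S|-1)$. So the total of all degrees, including that of the Euler derivation, is $1+\sum n_i+\ell(\ell-1)$. This is the number of hyperplanes, and Saito's criterion \cite[Theorem 4.23]{OT} completes the proof.
\end{proof}

\end{document}
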